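\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf The cancellation problem for vector bundles is undecidable}}
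\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no algorithm decides whether a stably free vector bundle of rank two on an affine variety over $\Q$ is free. We also construct a single affine variety on which both freeness and stable freeness of vector bundles are undecidable.
\end{abstract}

\section{Introduction}

Let $X$ be an affine variety of dimension $d$ over a field $k$. The classification of vector bundles on $X$ is traditionally divided into two steps. One first decides whether two bundles have the same class in $\K_0(X)$. One then has to solve the cancellation problem, which asks whether two such bundles are isomorphic.

By a theorem of Bass, the second step is unnecessary in rank greater than $d$. When $k$ is algebraically closed, Suslin removed it in rank $d$ \cite{Sus77a}, and Fasel removed it in rank $d-1$ for smooth $X$ with $d!\in k^\times$ \cite{Fas21}. In rank $d-2$, Mohan Kumar had found stably free bundles that are not free \cite{MK85}. Recent progress includes Murthy's splitting conjecture in characteristic zero \cite{ABH}, a comparison with topological bundles on cellular varieties \cite{ABH26}, cancellation on some real varieties \cite{BFL26}, and classification theorems on normal surfaces and threefolds \cite{FY26}. These results suggest that ever finer invariants might eventually settle both steps in general. The least one would ask of such a classification is a solution to the following problem.

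\begin{problem*}
Given a finitely generated $\Q$-algebra and a projective module over it, presented by an idempotent matrix, decide whether the module is free.
\end{problem*}

Over a polynomial ring every projective module is free, and a basis can be computed \cite{FG90,LS92}. The topological version of the problem is also solvable, since one can decide whether two maps from a finite complex to a simply connected finite complex, such as a complex Grassmannian, are homotopic \cite{FV20}. The purpose of this paper is to show that in the algebraic setting each of the two steps is unsolvable.

Throughout, $W$ is a recursively enumerable set of positive integers. The undecidability statements follow by taking $W$ non-recursive. We begin with cancellation.

\begin{thmintro}\label{thm:cancellation}
There is a computable sequence of integral affine $\Q$-varieties $X_a$ $(a\geq 1)$, all of the same dimension, and of rank two bundles $\mathcal E_a$ on $X_a$ with $\mathcal E_a\oplus\OO\simeq\OO^3$, such that:
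\begin{enumerate}
\item if $a\in W$, then $\mathcal E_a$ is free;
\item if $a\notin W$, then $\mathcal E_a$ is not free over any field extension of $\Q$.
\end{enumerate}
In particular, no algorithm decides whether a unimodular row of length three over a finitely generated $\Q$-domain is the first row of an invertible matrix.
\end{thmintro}

For the stable step, a single ring suffices, and it can be taken finitely generated over $\Z$.

\begin{thmintro}\label{thm:stable}
There are a finitely generated domain $A$, whose normalization is a polynomial ring over $\Z[1/N]$ for some $N\geq1$, and a computable sequence of projective $A$-modules $P_a$ of rank two, such that:
\begin{enumerate}
\item if $a\in W$, then $P_a$ is free;
\item if $a\notin W$, then $P_a\otimes k$ is not stably free over $A\otimes k$, for any field $k$ of characteristic zero.
\end{enumerate}
In particular, the word problems of $\K_0(A)$ and $\K_0(A\otimes\overline\Q)$ are unsolvable, and so is the isomorphism problem for projective modules of any fixed rank $r\geq 2$ over these rings.
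\end{thmintro}

Thus the classification problem is unsolvable even in the ranks where cancellation holds. All our bundles are topologically trivial (Remark~\ref{rem:homotopy}). The varieties are singular and indeed not normal. We do not know whether the theorems hold for normal or smooth varieties, or in positive characteristic.

Here is the idea of the proof. If $I$ is a split nilpotent ideal in a $\Q$-algebra $R$, then $\K_2(R,I)$ is a group of differential forms modulo exact forms. Two successive patchings turn an element of this group into a vector bundle. Whether a form is exact is a system of linear differential equations. On a smooth variety this system is harmless. A non-reduced ring, however, can contain nonzero nilpotent elements whose differential vanishes. By imposing linear relations on such elements, we realize every system of the following shape. For $S=\Z[t_1,\dots,t_l]$ and an $S$-submodule $\cC\subset S^n$, put
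\[
Q(\cC)=(\Omega^1_S)^n\Big/\Big(d(S^n)+\sum_{j=1}^l \cC\,dt_j\Big).
\]
These systems turn out to be general enough to encode Hilbert's tenth problem.

\begin{thmintro}\label{thm:differential}
There are $S$ and $\cC\subset S^n$ as above, and a computable sequence $\omega_a\in(\Omega^1_S)^n$, such that the class of $\omega_a$ in $Q(\cC)$ is zero if $a\in W$ and has infinite order if $a\notin W$.
\end{thmintro}

Two more arguments are needed. To obtain freeness in rank two, rather than stable freeness, we work in a central extension attached to $\SL_2$ and apply the affine Horrocks theorem. To obtain stably free bundles, we build a variety on which the tautological matrix of $\SL_2$ extends if $a\in W$, while no map of nonzero degree extends if $a\notin W$. The nonzero class in $\pi_4(S^3)$ converts this alternative into a failure of cancellation.

Section~\ref{sec:prelim} sets up the patching construction and the facts about $\K_2$. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:cancellation} and~\ref{thm:stable} from Theorem~\ref{thm:differential}, which is proved in Section~\ref{sec:pde}.

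\subsubsection*{Related works}

We know of no earlier undecidability theorem for freeness of projective modules over commutative rings, but several ingredients are classical. The translation of Diophantine equations into linear differential equations by Euler operators goes back to Adler \cite{Adl69}; see also Denef and Lipshitz \cite{DL84}. Nonconstant functions with zero differential belong to the failures of the Poincar\'e lemma studied by Grauert--Kerner and Reiffen \cite{GK64,Rei67}, and the polynomial we use to produce them is a standard example. The group of Section~\ref{ss:group} is modelled on van der Kallen's presentation of Steinberg groups \cite{vdK77a}, and the words of Section~\ref{ss:symbols} are variants of Dennis--Stein symbols. The general link between $\K$-theory of singular varieties and differential forms is the subject of \cite{CHSW08}. In topology, Hilbert's tenth problem was used in \cite{CKMVW14} to show that the \emph{extension} problem for maps is undecidable. That argument encodes nonlinear equations by Whitehead products, whereas our equations are linear.

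\section{Preliminaries}\label{sec:prelim}

Rings are commutative, and polynomial algebras have finitely many variables. A finitely generated algebra over $\Q$ or $\Z[1/N]$ is given by a finite presentation. Equality of elements and kernels of homomorphisms are then computable by Gr\"obner bases, and preimages under surjections can be found by search.

\subsection{Patching}\label{ss:patching}

Let $\Lambda$ be a noetherian ring. Let $D$ and $H$ be finitely generated $\Lambda$-algebras, let $\psi_0,\psi_1\colon H\to D$ be homomorphisms, and let $C\to D$ be a surjection from a polynomial $\Lambda$-algebra. Put $\widetilde A=H\otimes_\Lambda C[z]$. For $i=0,1$, let $\varphi_i\colon\widetilde A\to D$ extend $\psi_i$ and $C\to D$, with $\varphi_i(z)=i$. The map $(\varphi_0,\varphi_1)\colon \widetilde A\to D\times D$ is surjective, already on $C[z]$. For $g\in\GL_r(D)$, define
\[
A=\{f\in\widetilde A:\varphi_1(f)=\varphi_0(f)\},\qquad
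P(g)=\{v\in\widetilde A^{\,r}:\varphi_1(v)=g\,\varphi_0(v)\}.
\]
These constructions commute with flat base change, and $P(g\oplus g')=P(g)\oplus P(g')$. The case $H=\Lambda$ will be called the \emph{standard patching} of $C\to D$.

\begin{lem}\label{lem:patching}
The $\Lambda$-algebra $A$ is finitely generated, and $\widetilde A$ is finite over $A$. The $A$-module $P(g)$ is projective of rank $r$. It is free if and only if
\[
g=\varphi_1(\alpha)\varphi_0(\alpha)^{-1}\quad\text{for some }\alpha\in\GL_r(\widetilde A).
\]
If $\Lambda=\Q$ or $\Z[1/N]$, a presentation of $A$ and an idempotent matrix for $P(g)$ can be computed from the data.
\end{lem}

\begin{proof}
Let $\mathfrak k=\ker(\varphi_0,\varphi_1)$, so that $A=C+\mathfrak k$. Each generator $h$ of $H$ is congruent modulo $\mathfrak k$ to some $c_h\in C[z]$. Choose generators $k_i$ of the ideal $\mathfrak k$ which include $z^2-z$ and the elements $h-c_h$. The subalgebra $A_1=C[k_i,zk_i]$ of $A$ satisfies $\widetilde A=A_1+A_1z$. Hence it contains $\mathfrak k$, and $A_1=A$.

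Since $A=\widetilde A\times_{D\times D}D$, Milnor's patching theorem \cite[\S2]{Mil71} shows that $P(g)$ is projective and that $P(g)\otimes_A\widetilde A=\widetilde A^{\,r}$. A basis of $P(g)$ is therefore the same as the set of columns of a matrix $\alpha\in\GL_r(\widetilde A)$ with $\varphi_1(\alpha)=g\varphi_0(\alpha)$.

Finally, $g\oplus g^{-1}$ is an explicit product of elementary matrices. Lifting them gives $\alpha\in\GL_{2r}(\widetilde A)$ with $\varphi_0(\alpha)=1$ and $\varphi_1(\alpha)=g\oplus g^{-1}$. The idempotent $\alpha^{-1}(1_r\oplus0)\alpha$ has entries in $A$, and its image is isomorphic to $P(g)$.
\end{proof}

For the rest of this section, $\Lambda$ is $\Q$ or $\Z[1/N]$. We call $g\in\SL_2(D)$ \emph{liftable} if it is the image of an element of $\SL_2(C)$. Any homomorphism from a polynomial algebra to $D$ factors through $C$. Hence this condition does not depend on $C\to D$, and the liftable matrices form a subgroup which is preserved by homomorphisms of $\Lambda$-algebras.

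\begin{lem}\label{lem:liftable}
If $g\in\SL_2(D)$ is liftable, then $P(g)$ is free. For the standard patching, the converse holds.
\end{lem}

\begin{proof}
Write $C=\Lambda[c_1,\dots,c_j]$, and let $G(c)\in\SL_2(C)$ lift $g$. As $\Lambda$ is Euclidean, $G(0)$ is a product of elementary matrices. So there is $\varepsilon(z)\in\SL_2(\Lambda[z])$ with $\varepsilon(0)=1$ and $\varepsilon(1)=G(0)$. Apply Lemma~\ref{lem:patching} to $\alpha=G(zc)G(0)^{-1}\varepsilon(z)$. Conversely, a matrix $\alpha\in\GL_2(C[z])$ has constant determinant, so $\alpha(1)\alpha(0)^{-1}\in\SL_2(C)$.
\end{proof}

\subsection{A Steinberg group for $\SL_2$}\label{ss:group}

Let $R$ be a ring. For a column $v=(v_1,v_2)^t\in R^2$ and $t\in R$, the \emph{transvection} $T(v,t)$ is the matrix $1+t\,v\cdot(-v_2,v_1)\in\SL_2(R)$. We do not require $v$ to be unimodular, so transvections lift along all surjections of rings. For $g\in\SL_2(R)$ we have $gT(v,t)g^{-1}=T(gv,t)$.

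Let $\Sigma(R)$ be the group with generators $X(v,t)$ and relations
\begin{gather*}
X(v,t)X(v,t')=X(v,t+t'),\qquad X(\lambda v,t)=X(v,\lambda^2t),\\
X(v',t')X(v,t)X(v',t')^{-1}=X(T(v',t')v,t),
\end{gather*}
for all $v,v'\in R^2$ and $t,t',\lambda\in R$. The functor $\Sigma$ commutes with filtered colimits. There is a homomorphism $\pi\colon\Sigma(R)\to\SL_2(R)$ with $\pi(X(v,t))=T(v,t)$. By the last relation, conjugation by $\zeta\in\Sigma(R)$ sends $X(v,t)$ to $X(\pi(\zeta)v,t)$. Thus $Z(R)=\ker\pi$ is central. We put
\[
x(t)=X((1,0)^t,t),\qquad y(t)=X((0,1)^t,-t),
\]
so that $\pi(x(t))$ and $\pi(y(t))$ are the elementary matrices $e_{12}(t)$ and $e_{21}(t)$.

For a unit $u$, let $w(u)=x(u)y(-u^{-1})x(u)$ and $h(u)=w(u)w(-1)$. Then $\pi(h(u))=\diag(u,u^{-1})$. Write $\K_2^{\mathrm M}(R)$ for the quotient of $R^\times\otimes R^\times$ by the elements $u\otimes v$ with $u+v=1$.

\begin{lem}\label{lem:symbol}
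There is a homomorphism $c\colon\K_2^{\mathrm M}(R)\to Z(R)$ with $c\{u,v\}=[h(u),h(v)]$.
\end{lem}

\begin{proof}
The commutator is bimultiplicative, because diagonal matrices commute and $Z(R)$ is central. The remaining relation follows from Steinberg's calculation, which we repeat. Conjugation by $w(u)$ sends $x(t)$ to $y(-u^{-2}t)$ and $y(t)$ to $x(-u^2t)$. Conjugating $w(-1)$ by itself gives $w(-1)=y(1)x(-1)y(1)$. If $u+v=1$, then
\begin{align*}
w(u)w(-1)w(v)&=x(-u^2)\,w(u)\,x(-1)\,w(v)\,x(-v^2)\\
&=x(uv)\,y(-u^{-1}-v^{-1})\,x(uv)=w(uv).
\end{align*}
Hence $h(u)h(v)=h(uv)=h(v)h(u)$.
\end{proof}

Let $B\to R$ be a surjection of rings, and put $D=B\times_RB$. Given $\xi\in Z(R)$, choose a lift $\tilde\xi\in\Sigma(B)$ and set
\[
g(\xi)=(\pi(\tilde\xi),1)\in\SL_2(D).
\]

\begin{lem}\label{lem:double}
If $\xi=1$, then $g(\xi)$ is a product of transvections over $D$, for any choice of lift.
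\end{lem}

\begin{proof}
Every defining relation of $\Sigma(R)$ is the image of one of $\Sigma(B)$. So the kernel of $\Sigma(B)\to\Sigma(R)$ is normally generated by the elements $X(v,t)X(v',t')^{-1}$, where $(v,t)$ and $(v',t')$ have the same image over $R$. Such an element gives the matrix
\[
\big(T(v,t),T(v',t')\big)\cdot\big(T(v',t'),T(v',t')\big)^{-1},
\]
a product of two transvections over $D$. Conjugating the element by $\zeta\in\Sigma(B)$ conjugates this matrix by $(\pi(\zeta),\pi(\zeta))\in\SL_2(D)$, and conjugates of transvections are transvections.
\end{proof}

Suppose now that $R$ is a finitely generated $\Lambda$-algebra and that $B$ is a polynomial $\Lambda$-algebra. We call $\xi\in Z(R)$ \emph{null} if $g(\xi)$ is liftable. By Lemma~\ref{lem:double}, this does not depend on $\tilde\xi$, and the null elements form a subgroup. Any homomorphism $R\to R'$ lifts to the chosen polynomial algebras. Hence being null does not depend on $B$ either, and it is preserved by homomorphisms.

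\subsection{Symbols and differential forms}\label{ss:symbols}

We write $\St(R)$ for the usual stable Steinberg group. We use three known facts about $\K$-theory.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(Bloch \cite{Blo75}, Maazen--Stienstra \cite{MS78})} Let $I$ be a nilpotent ideal in a $\Q$-algebra $R$, such that $R\to R/I$ splits. Let $\K_2(R,I)$ and $\Omega^1_{R,I}$ be the kernels of $\K_2(R)\to\K_2(R/I)$ and $\Omega^1_{R/\Q}\to\Omega^1_{(R/I)/\Q}$. There is a natural isomorphism
\[
L\colon\K_2(R,I)\longrightarrow\Omega^1_{R,I}/dI
\]
with $L\{u,v\}=\log(u)\,dv/v$ for $u\in1+I$ and $v\in R^\times$.
\item \textup{(van der Kallen \cite{vdK77b})} If $R$ is a local ring with infinite residue field, then $\K_2^{\mathrm M}(R)\to\K_2(R)$ is an isomorphism.
\item \textup{(Quillen \cite{Qui73})} If $R$ is regular noetherian, then $\K_i(R)\to\K_i(R[t])$ is an isomorphism for all $i$.
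\end{enumerate}
\end{thm}

A word in the letters $x(t),y(t)$ defines an element of $\Sigma(R)$. It also defines an element of $\St(R)$, if we read the letters as $x_{12}(t),x_{21}(t)$. When $u=1+ab$ is a unit, consider the word
\[
\theta(a,b)=y(-bu^{-1})\,x(a)\,y(b)\,x(-au^{-1}),
\]
whose matrix is $\diag(u,u^{-1})$. Assume that $2$ is invertible. For $m,s,b\in R$ with $m^2=0$, put
\[
\kappa(m,s)=\theta(m,s^2)\,\theta(ms^2,1)^{-1},\qquad
\delta(m,b)=\kappa(m/2,b+1)\,\kappa(m/2,b)^{-1}.
\]
These words define elements of $Z(R)$ and of $\K_2(R)$, which are trivial if $m=0$.

\begin{lem}\label{lem:kappa}
\leavevmode
\begin{enumerate}
\item If $s$ is a unit, then $\kappa(m,s)=c\{1+ms^2,s\}$ in $Z(R)$.
\item In the situation of Theorem~\ref{thm:known}(1), with $m\in I$, we have $L(\delta(m,b))=m\,db$.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugation by $h(s)$ sends $\theta(a,b)$ to $\theta(s^2a,s^{-2}b)$. Hence $\kappa(m,s)=[\theta(m,s^2),h(s)]$. Since $\theta(m,s^2)$ and $h(1+ms^2)$ differ by a central element, (1) follows.

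The same calculation in $\St(R)$ shows that, for a unit $s$,
\[
\kappa(m,s)=[h_{12}(1+ms^2),h_{12}(s)]=\{1+ms^2,s\}^2
\]
(see \cite[\S8]{Mil71} for the second equality). Thus $L(\kappa(m,s))=m\,d(s^2)$ when $s$ is a unit. To prove this formula for all $s$, we may take $R=\Q[s,m]/(m^2)$ and $I=(m)$. There $\Omega^1_{R,I}/dI\simeq\Q[s]\,m\,ds$, which injects into the corresponding group for $R[s^{-1}]$. So the formula always holds, and (2) follows.
\end{proof}

\section{Cancellation from the differential point of view}\label{sec:main}

In this section we assume Theorem~\ref{thm:differential}, and fix $S$, $\cC\subset S^n$ and $\omega_a$ as in its statement.

For $1\leq i\leq n$, let $\Phi_i=X_i^5+Y_i^5+X_i^2Y_i^2$. Let $\mathfrak m$ be the ideal generated by all the variables $X_i,Y_i$, and put
\[
R_0=\Z[1/10][X_1,Y_1,\dots,X_n,Y_n]\Big/\Big(\mathfrak m^6+\Big(\frac{\partial\Phi_i}{\partial X_i},\frac{\partial\Phi_i}{\partial Y_i}\Big)_{1\leq i\leq n}\Big).
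\]
Let $e_i\in R_0$ be the class of $\Phi_i$.

\begin{lem}\label{lem:closed}
We have $de_i=0$ and $\mathfrak m e_i=0$. There are linear forms $\ell_i\colon R_0\to\Z[1/10]$ with $\ell_i(e_i)=1$ and $\ell_i(e_j)=0$ for $j\neq i$.
\end{lem}

\begin{proof}
The partial derivatives of $\Phi_i$ vanish in $R_0$, so $de_i=0$. Multiplying them by $X_i$ and $Y_i$ gives $5X_i^5=5Y_i^5=-2X_i^2Y_i^2$. Hence $e_i=-X_i^5/2$, which is killed by $\mathfrak m$.

Define $\ell_i$ on the polynomial ring by $\ell_i(X_i^5)=\ell_i(Y_i^5)=-2$, $\ell_i(X_i^2Y_i^2)=5$, and $\ell_i=0$ on all other monomials. Among the monomial multiples of the partial derivatives, only $5X_i^5+2X_i^2Y_i^2$ and $5Y_i^5+2X_i^2Y_i^2$ involve these three monomials, and $\ell_i$ kills both. So $\ell_i$ descends to $R_0$, and it has the required values.
\end{proof}

Let $\Lambda=\Z[1/N]$, where $N$ is a multiple of $10$ to be chosen below, and write $S_\Lambda=S\otimes\Lambda$. We identify $S_\Lambda^n$ with $\bigoplus_i S_\Lambda e_i\subset S_\Lambda\otimes R_0$. By Lemma~\ref{lem:closed}, its elements have square zero and its $S_\Lambda$-submodules are ideals. Put
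\[
R=(S_\Lambda\otimes R_0)/\cC_\Lambda .
\]
Then $R=S_\Lambda\oplus I$, where $I=\mathfrak mR$ is nilpotent. Choose a surjection $B\to R$ from a polynomial $\Lambda$-algebra, and let $D=B\times_RB$.

To a form $\omega=\sum_j m_j\,dt_j$ with $m_j\in S^n$, we attach the word
\[
\xi(\omega)=\delta(m_1,t_1)\cdots\delta(m_l,t_l)
\]
over $S_\Lambda\otimes R_0$. We reduce it to $R$ and lift its entries to $B$. This gives a matrix $g(\omega)=g(\xi(\omega))\in\SL_2(D)$, which is computable from $\omega$. The next two propositions compare $g(\omega)$ with the class of $\omega$ in $Q(\cC)$.

\begin{prop}\label{prop:positive}
For a suitable $N$, the matrix $g(\omega)$ is liftable whenever $\omega$ is zero in $Q(\cC)$.
\end{prop}

\begin{proof}
We claim that for a suitable $N$, the following identities hold in $Z(S_\Lambda\otimes R_0)$ modulo null elements, for all $m,m'\in S_\Lambda^n$, all $b,b'\in S_\Lambda$ and all $i$:
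\begin{equation}\label{eqn:identities}
\begin{aligned}
\delta(m+m',b)&=\delta(m,b)\,\delta(m',b),&\qquad \delta(m,b+b')&=\delta(m,b)\,\delta(m,b'),\\
\delta(m,bb')&=\delta(mb,b')\,\delta(mb',b),&\delta(e_i,b)&=1.
\end{aligned}
\end{equation}
Homomorphisms preserve null elements, so we may replace $S_\Lambda$ by the polynomial ring in $b$, $b'$ and the coordinates of $m$ and $m'$. There are then only finitely many identities. A matrix which is liftable over $\Q$ is liftable over some $\Z[1/N]$. So it is enough to prove the claim over the polynomial $\Q$-algebra $S_0$ in these variables.

Let $\rho\in Z(S_0\otimes R_0)$ be the quotient of the two sides of one identity, and let $F$ be the fraction field of $S_0$. The element $\rho$ is a product of factors $\kappa(\mu,s)^{\pm1}$ with $0\neq s\in S_0$. By Lemma~\ref{lem:kappa}(1), its image over the local ring $F\otimes R_0$ is $c(\sigma)$, where $\sigma=\sum\pm\{1+\mu s^2,s\}$. We have $2L(\sigma)=\sum\pm\mu\,d(s^2)$. This is the form obtained from the identity by replacing each $\delta(m,b)$ by $m\,db$. It is zero for the first three identities. For the last one it is $e_i\,db=d(be_i)$, since $de_i=0$. Theorem~\ref{thm:known}(1) and (2) now give $\sigma=0$ in $\K_2^{\mathrm M}(F\otimes R_0)$. Consequently
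\[
\rho=1\quad\text{in }\Sigma(S_0[1/q]\otimes R_0)
\]
for some nonzero $q\in S_0$.

It remains to remove the denominator $q$. Choose surjections $B_0\to R_0\otimes\Q$ and $C_0\to D_0=B_0\times_{R_0\otimes\Q}B_0$ from polynomial $\Q$-algebras. Let $A_0$ be the standard patching of $C_0\to D_0$. Tensoring these data with $S_0$, we obtain a matrix $g(\rho)\in\SL_2(S_0\otimes D_0)$ and a projective module $P=P(g(\rho))$ over $S_0\otimes A_0$. By Lemma~\ref{lem:double}, $g(\rho)$ becomes a product of transvections $T(v_j,r_j)$ after inverting $q$. Lift $v_j,r_j$ to $S_0[1/q]\otimes C_0$. Lemma~\ref{lem:patching}, applied to $\alpha=\prod_jT(\tilde v_j,z\tilde r_j)$, shows that $P[1/q]$ is free.

After a linear change of variables and a rescaling, $q$ is monic in one variable. The affine Horrocks theorem \cite[Theorem 3]{Qui76} states that, for any ring $A'$, a finitely generated projective $A'[t]$-module which becomes free after inverting a monic polynomial is free. Hence $P$ is free, and $\rho$ is null by Lemma~\ref{lem:liftable}. This proves the claim.

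The first three identities in \eqref{eqn:identities} are the defining relations of the abelian group $S_\Lambda^n\otimes_{S_\Lambda}\Omega^1_{S_\Lambda}$ on the generators $m\,db$. So $m\,db\mapsto\delta(m,b)$ is a homomorphism from $(\Omega^1_{S_\Lambda})^n$ to $Z(S_\Lambda\otimes R_0)$ modulo null elements. It sends $\omega$ to $\xi(\omega)$, and it kills $d(S^n_\Lambda)$ by the last identity.

Suppose that $\omega=du+\sum_jc_j\,dt_j$ with $u\in S^n$ and $c_j\in\cC$. Then $\xi(\omega)$ equals $\prod_j\delta(c_j,t_j)$ modulo a null element. This product becomes trivial over $R$, where $c_j=0$. Thus $\xi(\omega)$ is null over $R$.
\end{proof}

We fix $N$ as in Proposition~\ref{prop:positive}. A subscript $k$ will denote base change to $k$.

\begin{prop}\label{prop:negative}
Suppose that $\omega$ has infinite order in $Q(\cC)$. Then $g(\omega)$ has infinite order in $\K_1(D_k)$, for every field $k$ of characteristic zero.
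\end{prop}

\begin{proof}
We read $\xi=\xi(\omega)$ in $\St(R_k)$, and its lift $\tilde\xi$ in $\St(B_k)$. Then $\xi\in\K_2(R_k,I_k)$, and $L(\xi)$ is the class of $\omega$ by Lemma~\ref{lem:kappa}(2).

Suppose that $g(\omega)^j$ is trivial in $\K_1(D_k)$ for some $j\geq1$. It is then the matrix of some $\zeta\in\St(D_k)$. The two projections $\zeta_1,\zeta_2\in\St(B_k)$ of $\zeta$ have the same image in $\St(R_k)$. Moreover, $\tilde\xi^{\,j}\zeta_1^{-1}$ and $\zeta_2$ both lie in $\K_2(B_k)$. So $\xi^j$ is the image of
\[
\tilde\xi^{\,j}\zeta_1^{-1}\zeta_2\in\K_2(B_k)=\K_2(k).
\]
But $\xi$ dies in $\K_2(S_k)$, and $\K_2(k)\to\K_2(S_k)$ is injective. Hence $\xi^j=1$, and $j\omega$ is exact in $\Omega^1_{R_k/k}$.

Put $R'=S_k\otimes R_0$, and take all differentials over $k$. Then
\[
\Omega^1_{R_k}/dR_k=\Omega^1_{R'}\big/\big(dR'+\cC_k\,\Omega^1_{R'}\big),\qquad
\Omega^1_{R'}=(\Omega^1_{S_k}\otimes R_0)\oplus(S_k\otimes\Omega^1_{R_0}).
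\]
Define $\ell\colon\Omega^1_{R'}\to(\Omega^1_{S_k})^n$ by applying $(\ell_1,\dots,\ell_n)$ to the first summand and zero to the second. This map fixes $\omega$ and sends $dR'$ into $d(S_k^n)$. Since $\mathfrak m\,\cC_k=0$, it sends $\cC_k\,\Omega^1_{R'}$ into $\sum_i\cC_k\,dt_i$. Therefore $\omega$ vanishes in $Q(\cC)\otimes k$, contrary to the hypothesis.
\end{proof}

Set $g_a=g(\omega_a)$. By Theorem~\ref{thm:differential} and the two propositions, $g_a$ is liftable if $a\in W$, and has infinite order in $\K_1(D_k)$ if $a\notin W$. We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $A\subset C[z]$ be the standard patching of a surjection $C\to D$, and let $P_a=P(g_a)$. The ring $A$ contains the ideal $z(z-1)C[z]$, and $C[z]$ is finite over $A$. So $C[z]$ is the normalization of $A$. The sequence $P_a$ is computable by Lemma~\ref{lem:patching}.

If $a\in W$, then $P_a$ is free by Lemma~\ref{lem:liftable}. Suppose that $P_a\otimes k$ is stably free. By Lemma~\ref{lem:patching}, $g_a\oplus1_j=\varphi_1(\alpha)\varphi_0(\alpha)^{-1}$ for some $j$ and some invertible matrix $\alpha$ over $C_k[z]$. The maps $\varphi_0$ and $\varphi_1$ agree on $\K_1(C_k[z])=k^\times$. Hence $g_a$ is trivial in $\K_1(D_k)$, and $a\in W$.
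\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancellation}]
We work over $\Q$, and write $D$ for $D_\Q$. Let $H$ be the coordinate ring of $\SL_2$, and let $\tau\in\SL_2(H)$ be the tautological matrix. Let $D_1=H[u,u^{-1}]$, and consider the commutator
\[
\chi=[\diag(u,1),\tau]\in\SL_2(D_1).
\]
We need two properties of $\chi$. First, $\chi\oplus1=[\diag(u,1,u^{-1}),\tau\oplus1]$ lies in the elementary subgroup $\mathrm E_3(D_1)$, because this subgroup is normal in $\GL_3(D_1)$ \cite{Sus77b}. Second, the map $\chi\colon\CC^\times\times\SL_2(\CC)\to\SL_2(\CC)$ is not null-homotopic. Indeed, its restriction to $S^1\times S^3$ represents the Samelson product of generators of $\pi_1(\mathrm U(2))$ and $\pi_3(\mathrm U(2))$. This product generates $\pi_4(\mathrm U(2))=\Z/2$ \cite{Bot60}, and $\pi_4$ of a Lie group injects into its group of homotopy classes of maps from $S^1\times S^3$.

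Put $D'=D\times D_1$, and choose a surjection $C'\to D'$ from a polynomial algebra. Define $\psi_0,\psi_1\colon H\to D'$ by
\[
\psi_0(\tau)=(1,1),\qquad\psi_1(\tau)=(g_a,\chi).
\]
Section~\ref{ss:patching} gives a subring $A_a$ of the domain $\widetilde A=H\otimes C'[z]$. Let $X_a=\operatorname{Spec}A_a$, and let $\mathcal E_a=P((1,\chi))$. These are computable, and $\dim X_a=\dim\widetilde A$ does not depend on $a$. The matrix $(1,\chi)\oplus1$ is a product of elementary matrices, so it has the form $\varphi_1(\alpha)$ with $\varphi_0(\alpha)=1$. Hence $\mathcal E_a\oplus\OO\simeq\OO^3$. Such an isomorphism can be found by search, and it exhibits $\mathcal E_a$ as the kernel of a unimodular row.

Multiplication by $\tau^{-1}$ gives an isomorphism
\begin{equation}\label{eqn:twist}
\mathcal E_a\simeq P\big((g_a^{-1},1)\big).
\end{equation}
Let $\epsilon\colon D\to B_\Q\to\Q$ be the second projection followed by evaluation at a rational point. Then $\epsilon(g_a)=1$. So $(g_a^{-1},1)$ is the image of $g_a^{-1}$ under the homomorphism $(\mathrm{id},\epsilon)\colon D\to D'$. If $a\in W$, this matrix is liftable, and $\mathcal E_a$ is free by Lemma~\ref{lem:liftable}.

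Now let $a\notin W$, and suppose that $\mathcal E_a$ is free over some field extension of $\Q$. It is then free over a finitely generated extension, and hence over $\CC$. Thus
\begin{equation}\label{eqn:trivialization}
(1,\chi)=\varphi_1(\alpha)\varphi_0(\alpha)^{-1}
\end{equation}
for some $\alpha\in\GL_2(\widetilde A_\CC)$. The units of $\widetilde A_\CC$ are constant, so we may assume $\det\alpha=1$.

The variety $\SL_2$ is an $\A^1$-bundle over $\A^2\smallsetminus0$. Homotopy invariance and the localization sequence \cite{Qui73} give $\mathrm{SK}_1(\widetilde A_\CC)\simeq\Z$. The class $[\tau]$ is nonzero, because $\tau$ generates $\pi_3(\SL_r(\CC))$ for all $r\geq2$. So $i[\alpha]=j[\tau]$ for some integers $i\neq0$ and $j$. Apply $\varphi_1-\varphi_0$ and project to $\K_1(D_\CC)$. By \eqref{eqn:trivialization}, we get $0=j[g_a]$. As $[g_a]$ has infinite order, $j=0$, and so $[\alpha]=0$.

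It follows that $\alpha$ is null-homotopic as a map to $\SL_r(\CC)$ for large $r$. Its source has the homotopy type of $S^3$, and $\pi_3(\SL_2(\CC))\to\pi_3(\SL_r(\CC))$ is bijective. Hence $\alpha$ is null-homotopic as a map to $\SL_2(\CC)$. By \eqref{eqn:trivialization}, so is $\chi$, a contradiction.
\end{proof}

\begin{rem}\label{rem:homotopy}
Multiply each $m_j$ in the word $\xi(\omega_a)$ by a new variable. This joins $g_a$, through a polynomial family of matrices, to a product of transvections. So $P_a$ is a fibre of a family of bundles over $\A^1$ which has a free fibre. By \eqref{eqn:twist}, the same holds for $\mathcal E_a$. In particular, all these bundles are topologically trivial, and no $\A^1$-invariant theory distinguishes them from free bundles.
\end{rem}

\section{Undecidability of the relevant differential system}\label{sec:pde}

It remains to prove Theorem~\ref{thm:differential}. In the definition of $Q(\cC)$, all the partial derivatives are subject to the same condition $\cC$. We first drop this restriction. For a polynomial ring $T$ over $\Z$ and any $T$-submodule $\cN\subset(\Omega^1_T)^b$, put
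\[
G(\cN)=(\Omega^1_T)^b\big/\big(d(T^b)+\cN\big).
\]

\begin{lem}\label{lem:diophantine}
There are $T$, $\cN$ and a computable sequence $\beta_a\in(\Omega^1_T)^b$ such that the class of $\beta_a$ in $G(\cN)$ is zero if $a\in W$ and has infinite order if $a\notin W$.
\end{lem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Dav73}, there is $f\in\Z[Z_0,\dots,Z_r]$ such that a positive integer $a$ lies in $W$ if and only if $f(a,n_1,\dots,n_r)=0$ for some $n_1,\dots,n_r\in\N$. Replacing $f$ by $Z_0f$, we may assume that $f=\sum_\nu f_\nu Z^\nu$ has no constant term.

Let $T=\Z[x_0,\dots,x_r,y]$, and index the factors of $(\Omega^1_T)^b$ by the multi-indices $\nu\in\N^{r+1}$ with $|\nu|\leq\deg f$. Write the $\nu$-th component of an element as $h_\nu\,dy+\sum_ih_{\nu,i}\,dx_i$, and let $\varepsilon_0,\dots,\varepsilon_r$ be the standard basis of $\N^{r+1}$. Define $\cN$ by the conditions
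\[
x_ih_{\nu,i}=y\,h_{\nu+\varepsilon_i}\quad(|\nu|<\deg f),\qquad
\sum_\nu f_\nu h_\nu=0,\qquad h_0\in(x_1-1,\dots,x_r-1).
\]
Let $\beta_a$ have component $x_0^a\,dy$ at $\nu=0$, and zero elsewhere. It satisfies the first two conditions. Hence, for an integer $j$, the element $j\beta_a$ vanishes in $G(\cN)$ if and only if there are $w_\nu\in T$ with
\begin{gather*}
x_i\frac{\partial w_\nu}{\partial x_i}=y\frac{\partial w_{\nu+\varepsilon_i}}{\partial y}\quad(|\nu|<\deg f),\qquad
\sum_\nu f_\nu\frac{\partial w_\nu}{\partial y}=0,\\
\frac{\partial w_0}{\partial y}\equiv jx_0^a\pmod{x_1-1,\dots,x_r-1}.
\end{gather*}
If $\mathbf n=(a,n_1,\dots,n_r)$ is a zero of $f$, then $w_\nu=\mathbf n^\nu x^{\mathbf n}y$ is a solution with $j=1$.

Conversely, take a solution with $j\neq0$, and let $v_\nu$ be the coefficient of $y$ in $w_\nu$. Put $E_i=x_i\,\partial/\partial x_i$. The first equations give $v_\nu=E^\nu v_0$, and the second gives $f(E_0,\dots,E_r)v_0=0$. This operator multiplies $x^{\mathbf n}$ by $f(\mathbf n)$, so every exponent occurring in $v_0$ is a zero of $f$. Finally $v_0(x_0,1,\dots,1)=jx_0^a$, so one of these exponents has first coordinate $a$. Thus $a\in W$.
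\end{proof}

To return to the groups $Q(\cC)$, we need a way of isolating a single partial derivative. We use a Legendre relation to force an unknown to be a translate of another one, and read the derivative off their difference.

\begin{lem}\label{lem:reduction}
Given $T$ and $\cN\subset(\Omega^1_T)^b$, there are $S$, $\cC\subset S^n$ and a computable additive map $\omega\colon(\Omega^1_T)^b\to(\Omega^1_S)^n$ which induces a homomorphism $G(\cN)\to Q(\cC)$ with kernel killed by $2$.
\end{lem}

\begin{proof}
Write $T=\Z[x_1,\dots,x_m]$ and $\partial_i=\partial/\partial x_i$. We identify $(\Omega^1_T)^b$ with the module of matrices $\beta=(\beta_{\lambda i})\in T^{b\times m}$. Let $S=T[s,p]$. Put $q^0=(x_1,\dots,x_m)$, and for $1\leq i\leq m$ let $q^i$ be obtained from $q^0$ by replacing $x_i$ with $x_i+p^2$. Each $(q^i,s,p)$ is a system of coordinates on $S$.

Take $n=b(m+1)(m+2)$, and name the coordinates of $S^n$ as $U_{\lambda i}$, $V_{\lambda i}$, $u_{\lambda ij}$, where $1\leq\lambda\leq b$, $0\leq i\leq m$ and $1\leq j\leq m$. Put $\mathcal M=pS\cN+p^2S^{b\times m}$. Define $\cC$ by the conditions
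\[
V_{\lambda i}=sU_{\lambda i}+\sum_jq^i_j\,u_{\lambda ij},\qquad
(U_{\lambda i}-U_{\lambda0})_{\lambda,\,i\geq1}\in\mathcal M .
\]
Let $\omega(\beta)=\mu\,dp$, where $\mu\in S^n$ has coordinates $U_{\lambda i}=2p\beta_{\lambda i}$ and $V_{\lambda i}=2sp\beta_{\lambda i}$ for $i\geq1$, and all other coordinates zero. The vector $\mu$ satisfies the first condition. Therefore $\omega(\beta)$ vanishes in $Q(\cC)$ if and only if there are polynomials $U_{\lambda i},V_{\lambda i},u_{\lambda ij}\in S$ such that
\begin{equation}\label{eqn:legendre}
dV_{\lambda i}=s\,dU_{\lambda i}+\sum_jq^i_j\,du_{\lambda ij},
\end{equation}
and such that the matrix $\Delta=(U_{\lambda i}-U_{\lambda0})_{\lambda,\,i\geq1}$ satisfies
\begin{equation}\label{eqn:difference}
\partial_1\Delta,\ \dots,\ \partial_m\Delta,\quad \frac{\partial\Delta}{\partial s},\quad \frac{\partial\Delta}{\partial p}-2p\beta\ \in\ \mathcal M .
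\end{equation}

Suppose that $dw-\beta\in\cN$ for some $w\in T^b$. Put
\[
U_{\lambda i}=w_\lambda(q^i),\qquad u_{\lambda ij}=s\cdot(\partial_jw_\lambda)(q^i),\qquad V_{\lambda i}=\sum_jq^i_j\,u_{\lambda ij}.
\]
Then \eqref{eqn:legendre} holds, because $\sum_ju_{\lambda ij}\,dq^i_j=s\,dU_{\lambda i}$. By Taylor's formula, $\Delta_{\lambda i}\equiv p^2\partial_iw_\lambda$ modulo $p^4$, which gives \eqref{eqn:difference}. So $\omega$ induces a homomorphism $G(\cN)\to Q(\cC)$.

Conversely, suppose that \eqref{eqn:legendre} and \eqref{eqn:difference} hold. The polynomial $F=sU_{\lambda i}+\sum_jq^i_ju_{\lambda ij}-V_{\lambda i}$ satisfies
\[
dF=U_{\lambda i}\,ds+\sum_ju_{\lambda ij}\,dq^i_j.
\]
In the coordinates $(q^i,s,p)$, it is therefore independent of $p$, and so is $U_{\lambda i}=\partial F/\partial s$. Thus $U_{\lambda i}=w_{\lambda i}(q^i,s)$ for some $w_{\lambda i}\in T[s]$.

By \eqref{eqn:difference}, all partial derivatives of $\Delta$ vanish at $p=0$. Hence $w_{\lambda i}-w_{\lambda0}$ is constant, and $\partial\Delta_{\lambda i}/\partial p\equiv2p\,\partial_iw_{\lambda0}$ modulo $p^2$. Divide the last condition in \eqref{eqn:difference} by $p$, and set $p=s=0$. This gives $2(dw-\beta)\in\cN$, where $w_\lambda=w_{\lambda0}(x,0)$. So $2\beta$ vanishes in $G(\cN)$.
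\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:differential}]
Apply Lemma~\ref{lem:reduction} to the module $\cN$ of Lemma~\ref{lem:diophantine}, and put $\omega_a=\omega(\beta_a)$.
\end{proof}

\end{document}
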